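\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tcV}{\widetilde{\mathcal{V}}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\curlop}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ground states in whole spectral gaps]{The Brezis-Nirenberg problem for the curl-curl operator: ground states in whole spectral gaps}
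\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical problem
\[
\curlop(\curlop E)+\la E=|E|^4E\quad\text{in }\Om,\qquad \nu\times E=0\quad\text{on }\pa\Om,
\]
where $\Om\subset\R^3$ is bounded and $\la\le0$. Ground states are known to exist when $-\la$ lies within a fixed distance below an eigenvalue of the curl-curl operator. We prove that in every convex polyhedron there is a ground state for each $\la<0$ such that $-\la$ is not an eigenvalue, and in a rectangular box for all $\la<0$. Thus the interval without ground states which is characteristic of the scalar problem in dimension three does not occur. The result for polyhedra also holds in smooth domains with a planar boundary point. It holds for all sufficiently negative nonresonant $\la$ if the mean curvature of $\pa\Om$ is nonpositive at some point. In a ball we find a nontrivial solution for every $\la\le0$, including $\la=0$, so Pohozaev's nonexistence theorem has no analogue there. The proofs rest on a decay estimate for all finite energy solutions of the limiting problems in convex cones and on test fields built by duality.
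\end{abstract}

\maketitle

{\bf MSC 2020:} Primary: 35Q60; Secondary: 35B33, 35J20, 35B40, 58E05.

{\bf Key words:} time-harmonic Maxwell equations, perfect conductor, ground state, Brezis-Nirenberg problem, critical exponent, boundary concentration, mean curvature.

\section{Introduction}

Consider a cavity $\Om\subset\R^3$ with perfectly conducting walls. It is filled with an isotropic material which has constant permeability $\mu$, constant linear permittivity $\epsilon$ and a focusing quintic polarisation. After a normalisation, Maxwell's equations for a time-harmonic electric field with frequency $\omega$ and profile $E:\Om\to\R^3$ reduce to
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\curlop(\curlop E)+\la E=|E|^4E&&\quad\text{in }\Om,\\
&\nu\times E=0&&\quad\text{on }\pa\Om,
\end{aligned}
\right.
\end{equation}
where $\la=-\mu\epsilon\omega^2\le0$ and $\nu$ is the outer normal; see \cite{BM1,Med}. Weak solutions are the critical points of the strongly indefinite functional
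\[
J_\la(E)=\frac12\int_\Om|\curlop E|^2\,dx+\frac\la2\int_\Om|E|^2\,dx-\frac16\int_\Om|E|^6\,dx .
\]
We write $0<\la_1\le\la_2\le\dots$ for the positive eigenvalues of the curl-curl operator in $\Om$. We call $\la$ {\em nonresonant} if $-\la$ is none of them.

The scalar model of \eqref{eq:main} is the Dirichlet problem for $-\Delta u+\la u=|u|^{2^*-2}u$ in a bounded domain of $\R^N$. If $N\ge4$, it has a ground state for every nonresonant $\la<0$, by the work of Brezis and Nirenberg \cite{BN}, Capozzi, Fortunato and Palmieri \cite{CFP}, and Szulkin, Weth and Willem \cite{SWW}. If $N=3$, the ground state level is not attained for small $|\la|$; see \cite{BN}. For $\la=0$, Pohozaev's identity excludes nontrivial solutions in a ball. We ask which of these features are shared by \eqref{eq:main}.

Subcritical curl-curl problems were solved by Bartsch and Mederski \cite{BM1,BM2}, and later by Mandel \cite{Mandel} with a dual method. The critical problem was introduced by Mederski \cite{Med}. He found cylindrically symmetric solutions for $-\la$ slightly below a symmetric eigenvalue. He left open whether the ground state level $c_\la$ is ever attained, and whether a Pohozaev-type argument gives nonexistence for $\la=0$. Mederski and Szulkin \cite{MS} then proved that
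\begin{equation}\label{eq:R3}
\curlop(\curlop U)=|U|^4U\quad\text{in }\R^3
\end{equation}
has a ground state. They also showed that in a convex or $\cC^{1,1}$ domain $c_\la$ is attained if
\begin{equation}\label{eq:MS}
0<\la+\la_k<\overline S_{\rm curl}(\Om)\,|\Om|^{-2/3}\quad\text{for some }k\ge1,
\end{equation}
where $\overline S_{\rm curl}(\Om)=(3c_0)^{2/3}$ is a Sobolev-type constant. Their theorem allows an interval of non-attainment in every spectral gap, and for a cube \eqref{eq:MS} indeed misses a part of every gap (Remark \ref{rem:cube}). Recently Liu, Wang, Wang and Yang \cite{LWWY} showed that $\overline S_{\rm curl}(\Om)$ can be arbitrarily small among convex domains.

Condition \eqref{eq:MS} is obtained by testing with an eigenfield. To go further one would like to test with a concentrating solution of the limiting problem, as in \cite{BN}. There are three obstacles. First, the ground states of \eqref{eq:R3} are not explicit, and their symmetry and decay have remained open; see \cite[Section 7]{MS} and \cite{LWWY,MedH,MS2}. Second, the boundary condition does not prevent concentration on $\pa\Om$, so one also has to consider limiting problems in half-spaces, wedges and corners. Third, the energy of a test field must be maximised over the infinite dimensional kernel of the curl.

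In this paper we deal with these obstacles without identifying the limiting solutions. We prove that in convex polyhedra, and in a large class of smooth domains, \eqref{eq:main} behaves like the scalar problem in dimension at least four. We also show that \eqref{eq:main} has a nontrivial solution in a ball for $\la=0$.

The reason is the absence of magnetic monopoles. We show that every finite energy solution $U$ in a convex polyhedral cone satisfies $\int|x|^s|\curlop U|^2\,dx<\infty$ for $s<2\sqrt2$. For the gradient of the Aubin-Talenti instanton the corresponding integral is finite only if $s<1$. Hence cutting off a solution concentrated at scale $\eps$ costs $o(\eps^2)$, while the term with $\la<0$ gains a multiple of $\eps^2$. We handle the kernel of the curl by cutting off the field and the current $|U|^4U$ separately, in such a way that the current stays orthogonal to the kernel. Duality has been used for curl-curl problems in other ways in \cite{Mandel,MedH}. On a curved boundary a term of order $\eps$ containing the mean curvature appears. This is familiar from the critical Neumann problem \cite{AM,Wang} and, with non-explicit extremals, from \cite{GR}.

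Section \ref{sec:results} contains the precise statements. The limiting problems are studied in Section \ref{sec:cones}. In Section \ref{sec:proofs} we estimate $c_\la$ and prove the results on ground states. Section \ref{sec:sym} is about cylindrically symmetric fields.

\section{Statement of results}\label{sec:results}

We write $|\cdot|_q$ for the $L^q$-norm, $|\cdot|_{q,O}$ for the norm in $L^q(O)$, and $B_r$ for the ball of radius $r$ about $0$. For an open set $O\subset\R^3$ let $X(O)=W^6_0({\rm curl};O)$ be the completion of $\cC_0^\infty(O,\R^3)$ in the norm $(|E|_6^2+|\curlop E|_2^2)^{1/2}$, and let
\[
\cW(O)=\{w\in X(O):\curlop w=0\}.
\]
Fields are always extended by zero. If $O$ is a bounded Lipschitz domain or is convex, then
\begin{equation}\label{eq:X}
X(O)=\{E\in L^6(\R^3,\R^3):\curlop E\in L^2(\R^3,\R^3),\ E=0\text{ a.e. outside }O\}.
\end{equation}
Indeed, a cut-off at radius $R$ produces in the curl an extra term of norm at most $C|E|_{6,\R^3\setminus B_R}$. One then uses a partition of unity, translates each piece into $O$ and mollifies.

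From now on $\Om$ is a bounded convex polyhedron or a bounded domain with $\cC^3$ boundary. We put $X=X(\Om)$ and $\cW=\cW(\Om)$. Then $X=\cV\oplus\cW$, where $\cV$ is the $L^2$-orthogonal complement of $\cW$ in $X$. The space $\cV$ is a Hilbert space with the norm $\|v\|=|\curlop v|_2$, it embeds into $H^1(\Om,\R^3)$, and it has an orthogonal basis of eigenfields with the eigenvalues $\la_k$; see \cite{ABDG,Med}. Let $\tcV$ be spanned by the eigenfields with $\la_k+\la\le0$, and let $\cV^+$ be its orthogonal complement in $\cV$. The form
\[
Q(v)=|\curlop v|_2^2+\la|v|_2^2
\]
is positive definite on $\cV^+$ and nonpositive on the finite dimensional space $\tcV$. It is negative definite on $\tcV$ if $\la$ is nonresonant. The Nehari-Pankov manifold and the ground state level are
\[
\cN_\la=\{E\in X\setminus(\tcV\oplus\cW):J_\la'(E)|_{\R E\oplus\tcV\oplus\cW}=0\},\qquad c_\la=\inf_{\cN_\la}J_\la .
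\]
A nontrivial solution has energy $\frac13|E|_6^6>0$, while $J_\la\le0$ on $\tcV\oplus\cW$. Hence all nontrivial solutions lie in $\cN_\la$. A {\em ground state} is a nontrivial solution with $J_\la(E)=c_\la$.

Our main result is the following.

\begin{Th}\label{th:poly}
Let $\Om$ be a bounded convex polyhedron.\\
a) Problem \eqref{eq:main} has a ground state for every nonresonant $\la<0$.\\
b) If $\Om$ is a rectangular box, then \eqref{eq:main} has a ground state for every $\la<0$.
\end{Th}

In particular, the intervals of non-attainment in \cite[Theorem 1.4(b)]{MS} are empty for these domains. By \cite[Theorem 2.2 b)]{Med}, the map $\la\mapsto c_\la$ is then strictly increasing in the whole of each spectral gap.

If $\pa\Om$ is of class $\cC^3$, we denote by $h(x)$ its second fundamental form and by $H(x)=\frac12\tr h(x)$ its mean curvature. The sign is chosen so that $H>0$ for a ball.

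\begin{Th}\label{th:smooth}
There is an absolute constant $\Lambda\ge0$ with the following property. If $\pa\Om$ is of class $\cC^3$ and $H(x_0)\le0$ at some $x_0\in\pa\Om$, then \eqref{eq:main} has a ground state for every nonresonant
\[
\la<-\Lambda\,|h(x_0)|^2 .
\]
In particular, if $h(x_0)=0$, then there is a ground state for every nonresonant $\la<0$.
\end{Th}

Any smooth domain acquires a point with $h(x_0)=0$ after an arbitrarily small $\cC^1$ perturbation. The next result concerns the group $G=\mathcal O(2)\times1$. It applies to balls and spheroids, and it includes $\la=0$ and the resonant values.

\begin{Th}\label{th:ball}
Let $\Om$ be $G$-invariant with $\cC^3$ boundary. Suppose that $H(x_0)>0$ at some point $x_0\in\pa\Om$ of the $x_3$-axis. Then for every $\la\le0$ problem \eqref{eq:main} has a nontrivial solution of the form
\begin{equation}\label{eq:pol}
E(x)=\alpha(r,x_3)\begin{pmatrix}x_1\\x_2\\0\end{pmatrix}+\gamma(r,x_3)\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad r=\sqrt{x_1^2+x_2^2},
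\end{equation}
which has the least energy among all nontrivial solutions of this form.
\end{Th}

In a right prism one easily obtains solutions $u(x_1,x_2)e_3$ with $\la=0$ from a planar subcritical problem; compare the test fields in \cite{LWWY}. Theorem \ref{th:ball} shows that nonexistence for $\la=0$ fails even in the ball, where the problem remains critical in the class \eqref{eq:pol}.

By a {\em cone} we mean a nonempty set $K=\{x:\langle n_i,x\rangle>0\text{ for }i\in I\}$ with $I$ finite. We allow $I=\emptyset$, that is, $K=\R^3$. The tangent cone of $\Om$ at any point of $\overline\Om$ is of this form. The limiting problem in $K$ is to find $U\in X(K)$ with
\begin{equation}\label{eq:K}
\int_K\langle\curlop U,\curlop\zeta\rangle\,dx=\int_K\langle|U|^4U,\zeta\rangle\,dx\quad\text{for all }\zeta\in X(K).
\end{equation}
The theorems above depend on the following estimate. For $K=\R^3$ it gives an integral answer to the question on decay in \cite[Section 7, (P2)]{MS}.

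\begin{Th}\label{th:decay}
Let $K$ be a cone and let $U$ solve \eqref{eq:K}. Then
\[
\int_K|x|^s|\curlop U|^2\,dx<\infty\ \text{ for }0\le s<2\sqrt2,\qquad\int_K|x|^s|U|^6\,dx<\infty\ \text{ for }0\le s<3 .
\]
\end{Th}

We do not know whether ground states exist for all $\la$ when $H>0$ everywhere. We also do not treat resonant $\la$ in general polyhedra, and our constant $\Lambda$ is not explicit. For smooth domains, all the remaining cases would follow from a positive answer to the open symmetry question for \eqref{eq:R3}.

\begin{Prop}\label{prop:cond}
Suppose that some least energy nontrivial solution of \eqref{eq:R3} has the form $u(r,x_3)\,r^{-1}(-x_2,x_1,0)$. Then \eqref{eq:main} has a ground state for every $\la\le0$ in every bounded domain with $\cC^3$ boundary.
\end{Prop}

\section{The limiting problem in cones}\label{sec:cones}

Throughout this section $K$ is a cone. For $L\ge1$ we use the bounded weight
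\[
\rho_L(x)=\min\{\max\{|x|,1\},L\},
\]
and constants never depend on $L$. If $b\in L^2(\R^3,\R^3)$ is divergence free, its {\em Biot-Savart potential} $A_0=\curlop(-\Delta)^{-1}b$ is the divergence free field in $\cD^{1,2}(\R^3,\R^3)$ with $\curlop A_0=b$. It satisfies $|\nabla A_0|_2=|b|_2$ and $|A_0|\le C\,|\cdot|^{-2}*|b|$.

\begin{Lem}\label{lem:pot}
Let $b\in L^2(\R^3,\R^3)$ be divergence free in $\R^3$ and vanish outside $K$. Then there is $A\in X(K)$ such that $\curlop A=b$ and
\[
|\rho_L^\gamma A|_6\le C(K,\gamma)\,|\rho_L^\gamma b|_2\quad\text{for all }0\le\gamma<3/2,\ L\ge1 .
\]
\end{Lem}

\begin{proof}
By the Stein-Weiss inequality \cite{SW}, convolution with $|x|^{-2}$ is bounded from $L^2(|x|^{2\gamma}dx)$ to $L^6(|x|^{6\gamma}dx)$ for $0\le\gamma<3/2$. Apply this with the exponents $0$ and $\gamma$ to $|b|1_{B_L}$. Apply it with the exponent $0$ to $|b|1_{\R^3\setminus B_L}$ and use $\rho_L\le L$. This gives the estimate for the Biot-Savart potential $A_0$, which settles the case $K=\R^3$.

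Otherwise choose coordinates such that $e_3\in K$. Then $K=\{x_3>\ell(x')\}$, where $x'=(x_1,x_2)$ and $\ell$ is Lipschitz and positively homogeneous of degree one. The map $\sigma(x)=(x',2\ell(x')-x_3)$ is a measure preserving Lipschitz involution. It exchanges $K$ and $\R^3\setminus\overline K$, and $|\sigma(x)|$ is comparable to $|x|$. In the simply connected set $\R^3\setminus\overline K$ we have $A_0=\nabla\phi$. Extend $\phi$ to $K$ by $\phi\circ\sigma$ and put $A=A_0-\nabla\phi$. Then $A$ vanishes outside $K$, $\curlop A=b$ and $|A|\le|A_0|+C|A_0\circ\sigma|$. The claim follows from \eqref{eq:X}.
\end{proof}

\subsection{Weighted estimates and proof of Theorem \ref{th:decay}}
Let $U$ solve \eqref{eq:K}. Put $b=\curlop U$ and $j=|U|^4U$, and let $A$ be given by Lemma \ref{lem:pot}.

\begin{Lem}\label{lem:b}
If $0<s<2\sqrt2$, then $\int\rho_L^s|b|^2\,dx\le C\int\rho_L^s|U|^6\,dx$.
\end{Lem}

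\begin{proof}
Let $\Sigma_r=K\cap\pa B_r$. In this proof $r=|x|$, $e_r=x/r$, and the subscript $\tau$ denotes components tangent to the spheres. We need the known inequality (cf. \cite{Esc})
\begin{equation}\label{eq:poinc}
\int_{\Sigma_r}a^2\le\frac{r^2}2\int_{\Sigma_r}|\nabla_\tau a|^2\quad\text{for }a\in H^1(\Sigma_r)\text{ with mean value zero.}
\end{equation}
To obtain it for a nonsmooth $\Sigma_r$, recall that the standard Gaussian measure restricted to a convex set has Poincar\'e constant at most $1$; see \cite{BL}. For $r=1$ apply this on $K$ to the function $|x|\,a(x/|x|)$. The result is $3\int_{\Sigma_1}a^2\le\int_{\Sigma_1}(a^2+|\nabla_\tau a|^2)$, which is \eqref{eq:poinc}.

Let $\vp\in\cC_0^\infty(K,\R^3)$. On each $\Sigma_r$ write
\[
\vp_\tau=\nabla_\tau p+\xi,
\]
where $p\in H_0^1(\Sigma_r)$ and $\xi$ is $L^2$-orthogonal to $\nabla_\tau H^1_0(\Sigma_r)$. If $K=\R^3$, we take $p$ with mean value zero. The map $r\mapsto p(r\,\cdot)\in H^1_0(\Sigma_1)$ is smooth, so the zero extension of $p$ belongs to $H^1_{loc}(\R^3\setminus\{0\})$. The two-dimensional Sobolev inequality and scaling give
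\begin{equation}\label{eq:p}
|p|_{6,\Sigma_r}\le Cr\,|\vp|_{6,\Sigma_r}.
\end{equation}
The field $\xi$ is divergence free and $\Sigma_r$ is simply connected. Hence $\xi=e_r\times\nabla_\tau a$ for some $a\in H^1(\Sigma_r)$ with mean value zero. By Stokes' formula,
\[
\int_{\Sigma_r}|\xi|^2=\int_{\Sigma_r}\langle\xi,\vp\rangle=-\int_{\Sigma_r}a\,\langle\curlop\vp,e_r\rangle ,
\]
so \eqref{eq:poinc} yields
\begin{equation}\label{eq:xi}
|\xi|_{2,\Sigma_r}\le\frac r{\sqrt2}\,|\langle\curlop\vp,e_r\rangle|_{2,\Sigma_r}.
\end{equation}

Put $g=\rho_L^s$. This is a radial Lipschitz function with $0\le rg'\le sg$, and $g'=0$ unless $1\le r\le L$. The field $\zeta=g\vp+p\nabla g$ satisfies
\[
\curlop\zeta=g\,\curlop\vp+\nabla g\times(\vp-\nabla p)=g\,\curlop\vp+g'\,e_r\times\xi ,
\]
and it belongs to $X(K)$ by \eqref{eq:X}. We insert it in \eqref{eq:K} and use \eqref{eq:p} and \eqref{eq:xi}:
\[
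\int g\langle b,\curlop\vp\rangle\le C\Big(\int g|U|^6\Big)^{\frac56}\Big(\int g|\vp|^6\Big)^{\frac16}+\frac s{\sqrt2}\Big(\int g|b_\tau|^2\Big)^{\frac12}\Big(\int g\langle\curlop\vp,e_r\rangle^2\Big)^{\frac12}.
\]
Now let $\vp\to U$ in $X(K)$. Since $|b_\tau|^2+\langle b,e_r\rangle^2=|b|^2$, the limit of the last term is at most $\frac s{2\sqrt2}\int g|b|^2$. It can be absorbed on the left.
\end{proof}

\begin{Lem}\label{lem:U}
If $0<\gamma<1/2$ and $L=2^N$ with $N\in\mathbb N$, then $|\rho_L^\gamma U|_6\le C|\rho_L^\gamma A|_6$.
\end{Lem}

\begin{proof}
By \eqref{eq:K}, $j$ annihilates $\cW(K)$. Since $U-A\in\cW(K)$, we get $|U|_6^6=\int\langle j,A\rangle$, hence $|U|_6\le|A|_6$. Write $U-A=\nabla\psi$ with $\psi$ continuous and $\psi(0)=0$. Then $\psi$ vanishes outside $K$. Put
\[
M(r)=\max_{\overline B_r}|\psi|,\qquad a(r)=|A|_{6,\R^3\setminus B_r},\qquad u(r)=|U|_{6,\R^3\setminus B_r}.
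\]
Morrey's inequality gives $M(1)\le C|A|_6$.

The function $\psi_r=\operatorname{sgn}(\psi)(|\psi|-M(r))_+$ vanishes in $B_r$. Its gradient is $1_Z\nabla\psi\in\cW(K)$, where $Z=\{|\psi|>M(r)\}\subset\R^3\setminus B_r$. Therefore $\int_Z\langle j,U-A\rangle=0$. It follows that $|U|_{6,Z}\le a(r)$ and $|\nabla\psi_r|_6\le2a(r)$. By Morrey's inequality for $\psi_r$,
\begin{equation}\label{eq:M}
M(2r)\le M(r)+Cr^{1/2}a(r).
\end{equation}
Next take a smooth $\vartheta$ with $0\le\vartheta\le1$, $\vartheta=0$ in $B_r$, $\vartheta=1$ outside $B_{2r}$ and $|\nabla\vartheta|\le2/r$. Testing with $\nabla(\vartheta^6\psi)\in\cW(K)$ gives
\[
|\vartheta U|_6^6=\int\langle\vartheta^5j,\,\vartheta A-6\psi\nabla\vartheta\rangle\,dx,
\]
and so
\begin{equation}\label{eq:cacc}
u(2r)\le a(r)+Cr^{-1/2}M(2r).
\end{equation}
Let $u_k=2^{\gamma k}u(2^k)$, $a_k=2^{\gamma k}a(2^k)$ and $q=2^{\gamma-1/2}<1$. From \eqref{eq:M} and \eqref{eq:cacc} we obtain
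\[
u_{k+1}\le Cq^k|A|_6+C\sum_{i=0}^kq^{k-i}a_i\quad\text{for }k\ge0 .
\]
Young's inequality for sequences yields $\sum_{k<N}u_k^6\le C|A|_6^6+C\sum_{k<N}a_k^6$. This proves the lemma, because $\rho_L^{6\gamma}$ is comparable to $1+\sum_{0\le k<N}2^{6\gamma k}1_{\{|x|>2^k\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Let $0<\gamma<1/2$, $L=2^N$ and $R\ge1$. By Lemmas \ref{lem:U}, \ref{lem:pot}, \ref{lem:b} and H\"older's inequality,
\[
|\rho_L^\gamma U|_6^2\le C|\rho_L^\gamma b|_2^2\le C\int\rho_L^{2\gamma}|U|^6\,dx\le CR^{2\gamma}|U|_6^6+C|U|^4_{6,\R^3\setminus B_R}\,|\rho_L^\gamma U|_6^2 ,
\]
where $C$ does not depend on $R$. Fix $R$ so large that the last term can be absorbed, and let $L\to\infty$. We find $\int|x|^{6\gamma}|U|^6\,dx<\infty$, which is the second assertion. The first one then follows from Lemma \ref{lem:b}.
\end{proof}

\subsection{Admissible pairs}
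From now on we fix $s=14/5$, so that $5/2<s<2\sqrt2$. Let $A\in X(K)$, $b=\curlop A$ and $j\in L^{6/5}(K,\R^3)$. We call $(A,j)$ an {\em admissible pair of mass $m$} if
\begin{itemize}
\item[(P1)] $\int\langle j,w\rangle\,dx=0$ for all $w\in\cW(K)$;
\item[(P2)] $\int\big(|x|^s|b|^2+|x|^s|j|^{6/5}+|x|^{3s}|A|^6\big)\,dx<\infty$;
\item[(P3)] $|b|_2^2=|j|_{6/5}^{6/5}=\int\langle A,j\rangle\,dx=m>0$.
\end{itemize}
Suppose that (P1) and (P2) hold and $\int\langle A,j\rangle\,dx>0$. Multiplying $A$ and $j$ by suitable positive constants, we then obtain an admissible pair of mass
\begin{equation}\label{eq:mass}
m=|b|_2^3\,|j|_{6/5}^3\Big(\int\langle A,j\rangle\,dx\Big)^{-3}.
\end{equation}
By Theorem \ref{th:decay} and Lemma \ref{lem:pot} with $\gamma=s/2$, {\em every nontrivial solution $U$ of \eqref{eq:K} gives an admissible pair with $b=\curlop U$, $j=|U|^4U$ and $m=|U|_6^6$}. For a pair on $\R^3_+=\{x_3>0\}$ we define
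\begin{equation}\label{eq:Theta}
\Theta=\int_{\R^3_+}x_3\big(|j|^{6/5}-|b|^2\big)\,dx .
\end{equation}

\begin{Lem}\label{lem:cut}
Let $(A,j)$ be admissible and $R\ge1$. There are $A_R\in X(K)$ with compact support in $B_{2R}$, and $j_R\in L^{6/5}(K\cap B_{2R},\R^3)$, which agree with $A$ and $j$ in $B_R$ and have the following properties.\\
a) With $b_R=\curlop A_R$, one has $\int_{\R^3\setminus B_R}\big(|b_R|^2+|j_R|^{6/5}+|A_R|^6\big)\,dx\le CR^{-s}$.\\
b) $\int\langle j_R,w\rangle\,dx=0$ whenever $w\in L^6(B_{2R},\R^3)$ is curl free in $B_{2R}$ and vanishes outside $K$.
\end{Lem}

\begin{proof}
Let $Y=B_{2R}\setminus\overline B_R$. Take $\chi\in\cC_0^\infty(B_{2R},[0,1])$ with $\chi=1$ in $B_R$ and $|\nabla\chi|\le2/R$, and put $A_R=\chi A$. Since $|\nabla\chi\times A|_2\le|\nabla\chi|_3|A|_{6,Y}\le CR^{-s/2}$, the bounds on $A_R$ and $b_R$ hold.

Let $w=\nabla\psi$ be as in b). If $K\ne\R^3$, then $B_{2R}\setminus\overline K$ is connected and we take $\psi=0$ there. If $K=\R^3$, we take $\psi$ with mean value zero on $Y$. In both cases $|\psi|_{6,Y}\le CR|w|_{6,Y}$ by the Poincar\'e inequality, and $\nabla(\chi\psi)\in\cW(K)$. Hence (P1) gives
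\[
\Big|\int_{B_R}\langle j,w\rangle\,dx\Big|=\Big|\int_Y\langle j,\nabla(\chi\psi)\rangle\,dx\Big|\le C|j|_{6/5,Y}\,|w|_{6,Y\cap K}.
\]
By the Hahn-Banach theorem there is $j'\in L^{6/5}(Y\cap K,\R^3)$ such that $|j'|_{6/5}\le C|j|_{6/5,Y}$ and $\int_{B_R}\langle j,w\rangle\,dx=-\int_Y\langle j',w\rangle\,dx$ for all such $w$. Put $j_R=j1_{B_R}+j'$.
\end{proof}

By a) and (P2), the integral $\int(1+|x|)^s(|b_R|^2+|j_R|^{6/5})\,dx$ is bounded uniformly in $R$. Since $s>2$, H\"older's inequality implies
\begin{equation}\label{eq:unif}
\sup_{R\ge1}\int\Big(|b_R|^{6/5}+|x|^{6/5}|j_R|^{6/5}+|x|\,|j_R|\Big)\,dx<\infty .
\end{equation}

\section{Problem \eqref{eq:main} and proofs}\label{sec:proofs}

Fix $\la\le0$. We use two facts from \cite[Sections 3 and 4]{Med}; see also \cite{BM1,MS}.
\begin{itemize}
\item[(N1)] For every $v\in\cV^+\setminus\{0\}$ the set $\{tv+z+w:t>0,\ z\in\tcV,\ w\in\cW\}$ meets $\cN_\la$.
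\item[(N2)] $c_\la>0$, and there is a bounded sequence $(E_n)\subset\cN_\la$ with $J_\la(E_n)\to c_\la$ and $J_\la'(E_n)\to0$ in $X^*$.
\end{itemize}

\subsection{Palais-Smale sequences}

\begin{Lem}\label{lem:PS}
If \eqref{eq:main} has no ground state, then \eqref{eq:K} has a nontrivial solution $U$ with $|U|_6^6\le3c_\la$ in the tangent cone $K$ of $\Om$ at some point of $\overline\Om$.
\end{Lem}

\begin{proof}
Take $(E_n)$ from (N2). Then $|E_n|_6^6=3J_\la(E_n)\to3c_\la$. In $\R^3$ write $E_n=A_n+\nabla\phi_n$, where $A_n$ is the Biot-Savart potential of $\curlop E_n$.

{\em Step 1. $(A_n)$ does not tend to $0$ in $L^6$.} Let $B$ be a ball containing $\overline\Om$. On each of the finitely many components of $B\setminus\overline\Om$ subtract from $\phi_n$ its mean value, and extend the resulting function to $B$. We get $\widetilde\phi_n\in W^{1,6}(B)$ with $\nabla\widetilde\phi_n=-A_n$ in $B\setminus\overline\Om$ and $|\nabla\widetilde\phi_n|_{6,B}\le C|A_n|_6$. Thus $w_n=\nabla(\phi_n-\widetilde\phi_n)\in\cW$ and $|E_n-w_n|_6\le C|A_n|_6$. If $A_n\to0$ in $L^6$, then
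\[
o(1)=J_\la'(E_n)(w_n)=\la|E_n|_2^2-|E_n|_6^6+o(1),
\]
which contradicts $c_\la>0$.

{\em Step 2. Rescaling.} By Solimini's theorem \cite{Sol}, a bounded sequence in $\cD^{1,2}(\R^3)$ which does not tend to $0$ in $L^6$ has a nonzero weak limit after suitable translations and dilations. So along a subsequence there are $s_n>0$ and $x_n\in\R^3$ such that $s_n^{1/2}A_n(x_n+s_n\cdot)\weakto A\ne0$ in $\cD^{1,2}$. As $A$ is divergence free, $\curlop A\ne0$. Hence we may assume that
\[
U_n:=s_n^{1/2}E_n(x_n+s_n\cdot)\weakto U\ne0\quad\text{in }X(\R^3).
\]
The field $U_n$ vanishes outside $\Om_n=(\Om-x_n)/s_n$. Therefore $(s_n)$ is bounded and $\dist(x_n,\Om)=O(s_n)$. If $s_n\not\to0$, we may take $s_n=1$ and $x_n=0$, and we put $O=\Om$.

Suppose that $s_n\to0$. Moving $x_n$ by $O(s_n)$ only translates $U$, up to a subsequence. We use this to arrange that $\Om_n$ converges to a tangent cone $K$. By this we mean that each compact subset of $K$ lies in $\Om_n$ for large $n$, and each compact subset of $\R^3\setminus\overline K$ is disjoint from $\Om_n$ for large $n$.

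For smooth $\Om$, either $\dist(x_n,\pa\Om)/s_n\to\infty$ and $K=\R^3$, or we move $x_n$ to $\pa\Om$ and $K$ is a half-space. For a polyhedron $\Om=\bigcap_i\{\ell_i>0\}$ with affine $\ell_i$, we may assume that each $\ell_i(x_n)/s_n$ has a limit in $(-\infty,\infty]$. Let $I$ be the set of indices with a finite limit. The affine space $\bigcap_{i\in I}\{\ell_i=0\}$ contains every limit point of $(x_n)$, and its distance from $x_n$ is $O(s_n)$. We project $x_n$ onto it. For large $n$ the new point lies in $\overline\Om$ and has the tangent cone $K=\{y:\langle\nabla\ell_i,y\rangle>0\text{ for }i\in I\}$, which is the limit of $\Om_n$. In all these cases put $O=K$. By \eqref{eq:X}, $U\in X(O)$.

{\em Step 3. $U_n\to U$ a.e. in $O$ along a subsequence.} We adapt the argument of \cite[Theorem 3.1]{MS}. Let $f_n(y)=|y|^4y-\la s_n^2y$. By scale invariance,
\begin{equation}\label{eq:PSn}
\int\langle\curlop U_n,\curlop\zeta_n\rangle\,dx-\int\langle f_n(U_n),\zeta_n\rangle\,dx\to0
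\end{equation}
for every bounded sequence $\zeta_n\in X(\Om_n)$. We keep the notation $U_n=A_n+\nabla\phi_n$ for the rescaled fields and normalise $\phi_n(0)=0$. By Morrey's inequality we may assume that $\phi_n\to\phi$ locally uniformly. By Lions' lemma \cite[Lemma I.1]{Lions}, we may assume that $|A_n-A|^6dx$ converges weakly to a finite measure $\varrho$ concentrated on a countable set $Z$.

Let $\chi\in\cC_0^\infty(O,[0,1])$ be supported in a fixed ball. Taking $\zeta_n=\nabla(\chi(\phi_n-\phi))$ in \eqref{eq:PSn}, we get $\int\chi\langle f_n(U_n),\nabla(\phi_n-\phi)\rangle\,dx\to0$. Also $\int\chi\langle f_n(U),U_n-U\rangle\,dx\to0$ by weak convergence. Since $\la\le0$,
\begin{align*}
\frac1{16}\int\chi|U_n-U|^6\,dx&\le\int\chi\langle f_n(U_n)-f_n(U),U_n-U\rangle\,dx\\
&=\int\chi\langle f_n(U_n),A_n-A\rangle\,dx+o(1)\le C\Big(\int\chi^6\,d\varrho\Big)^{1/6}+o(1).
\end{align*}
Let $\chi$ decrease to the characteristic function of a compact subset of $O\setminus Z$. We see that $U_n\to U$ in $L^6$ on each such set, and the claim follows.

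We can now pass to the limit in \eqref{eq:PSn} with a fixed $\zeta\in\cC_0^\infty(O,\R^3)$. Moreover $|U|_6^6\le3c_\la$. If $O=\Om$, then $U$ is a nontrivial solution of \eqref{eq:main} with $J_\la(U)\le c_\la$, hence a ground state. This is excluded, so $O=K$ and $U$ solves \eqref{eq:K}.
\end{proof}

\subsection{Estimate of the ground state level}
Let $x_0\in\overline\Om$ and let $K$ be the tangent cone at $x_0$. If $x_0$ lies on a $\cC^3$ boundary, we identify $K$ with $\R^3_+$ and write $h=h(x_0)$, $H=H(x_0)$. In all other cases $\Om$ coincides with $x_0+K$ near $x_0$, and we put $h=0$ and $H\Theta=0$.

\begin{Prop}\label{prop:level}
Let $(A,j)$ be an admissible pair of mass $m$ on $K$. There are $\beta,C_0>0$, depending only on the pair, such that the following holds as $\eps\to0^+$.\\
a) For every $\la\le0$,
\[
c_\la\le\frac m3-\frac12H\Theta\,\eps+o(\eps).
\]
In particular, $c_\la\le m/3$.\\
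b) If $\la\le0$ is nonresonant, or if $\la\le 0$ and $\Om$ is a box, then
\[
c_\la\le\frac m3-\frac12H\Theta\,\eps+\big(C_0|h|^2+\beta\la\big)\eps^2+o(\eps^2).
\]
\end{Prop}

\begin{proof}
Put $d=\eps^{1/5}$ and $R=d/\eps$. Then $R^{-s}=\eps^{56/25}=o(\eps^2)$.

{\em Step 1. Test fields.} If $\Om$ coincides with $x_0+K$ near $x_0$, let $\Phi(y)=x_0+y$. If $\Om=\prod_i(0,L_i)$ is a box, we make a more specific choice. After reflections, $K=\{y:y_i>0\text{ for }i\in I\}$, and we take $\Phi(y)=y+3d\sum_{i\notin I}e_i$. The test field will then be supported within distance $O(d)$ of the vertex $0$.

If $x_0$ lies on a $\cC^3$ boundary, choose Euclidean coordinates such that $x_0=0$ and $\Om$ is locally $\{x_3>f(x')\}$, with
\[
f(x')=\tfrac12\langle hx',x'\rangle+f_3(x')+o(|x'|^3),
\]
where $f_3$ is a homogeneous cubic polynomial. Put
\[
\Phi(y)=\Big(y'-y_3\nabla f(y'),\ y_3+f(y')-\frac H2y_3^2\Big).
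\]

In every case, for small $\eps$ the map $\Phi$ is a $\cC^2$ diffeomorphism on $B_{2d}$ which takes $K\cap B_{2d}$ onto $\Om_\eps:=\Om\cap\Phi(B_{2d})$. For $y\in B_{2R}$ write $x=\Phi(\eps y)$ and $P=D\Phi(\eps y)$, so that $dx=\eps^3\det P\,dy$. With $A_R$ and $j_R$ from Lemma \ref{lem:cut} define
\[
\eta(x)=\eps^{-1/2}P^{-T}A_R(y),\qquad k(x)=\eps^{-5/2}\frac{Pj_R(y)}{\det P},
\]
and extend both fields by zero. Thus $\eta$ is transported as a one-form and $k$ as a two-form. Consequently $\curlop\eta(x)=\eps^{-3/2}Pb_R(y)/\det P$, and $\eta\in X$.

For $E\in X$ let $\widehat E(y)=\eps^{1/2}P^TE(x)$. This field vanishes in $B_{2R}\setminus K$, and
\begin{equation}\label{eq:pull}
\curlop\widehat E(y)=\eps^{3/2}(\det P)P^{-1}\curlop E(x),\qquad\int_\Om\langle k,E\rangle\,dx=\int_{B_{2R}}\langle j_R,\widehat E\rangle\,dy .
\end{equation}
By Lemma \ref{lem:cut} and (P3),
\begin{equation}\label{eq:k}
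\int_\Om\langle k,w\rangle\,dx=0\ \text{ for all }w\in\cW,\qquad\int_\Om\langle k,\eta\rangle\,dx=m+o(\eps^2).
\end{equation}

{\em Step 2. Expansion of the norms.} Define $\Delta_1$ and $\Delta_2$ by
\[
|\curlop\eta|_2^2=\int\frac{|Pb_R|^2}{\det P}\,dy=m+\Delta_1,\qquad|k|_{6/5}^{6/5}=\int\frac{|Pj_R|^{6/5}}{(\det P)^{1/5}}\,dy=m+\Delta_2 .
\]
Uniformly on $B_{2R}$ we have $P={\rm Id}+\eps P_1(y)+\eps^2P_2(y)+o(\eps^2|y|^2)$. If $\Phi$ is a translation, then $P_1=P_2=0$. In the curved case
\[
P_1(y)=\begin{pmatrix}-y_3h&-hy'\\(hy')^T&-Hy_3\end{pmatrix},\qquad P_2(y)=\begin{pmatrix}-y_3\nabla^2f_3&-\nabla f_3\\(\nabla f_3)^T&0\end{pmatrix}.
\]
For a $3\times3$ matrix $S$ put
\[
T(S)=\langle Sb,b\rangle+|j|^{-4/5}\langle Sj,j\rangle-\Big(\frac12|b|^2+\frac16|j|^{6/5}\Big)\tr S .
\]
This is the derivative of $\frac12|Pb|^2(\det P)^{-1}+\frac56|Pj|^{6/5}(\det P)^{-1/5}$ at $P={\rm Id}$ in the direction $S$. Near ${\rm Id}$, the second derivatives in $P$ of both summands are bounded by an absolute constant times $|b|^2+|j|^{6/5}$. By Lemma \ref{lem:cut} a) and (P2), and since $\eps R\le1$, all integrals over $\R^3\setminus B_R$ contribute $O(R^{-s})$. Hence Taylor's formula gives
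\begin{equation}\label{eq:Delta}
\begin{aligned}
\tfrac12\Delta_1+\tfrac56\Delta_2&\le\int_KT(\eps P_1+\eps^2P_2)\,dy+C_1|h|^2\eps^2+o(\eps^2),\\
\Delta_1^2+\Delta_2^2&\le C_1|h|^2\eps^2+o(\eps^2),
\end{aligned}
\end{equation}
where $C_1$ depends only on the pair.

{\em Step 3. Lower order terms.} Let $v=v^++\tv\in\cV^+\oplus\tcV$ be the component of $\eta$ in $\cV$. Fix $\vp\in\cC_0^\infty(K,\R^3)$ with $\int\langle b,\vp\rangle\,dy=1$, and put $\vp_\eps(x)=\eps^{-1/2}P^{-T}\vp(y)$. For small $\eps$,
\[
\eps=\int_\Om\langle\curlop\eta,\vp_\eps\rangle\,dx=\int_\Om\langle v,\curlop\vp_\eps\rangle\,dx\le|v|_2\big(|\curlop\vp|_2+o(1)\big).
\]
So $|v|_2^2\ge2\beta\eps^2$ for small $\eps$, with $\beta>0$ depending only on the pair.

Let $z\in\tcV$. The field $\curlop z$ is divergence free, has zero normal trace and has its curl in $L^2(\Om)$. By \cite[Theorems 2.9 and 2.17]{ABDG} it belongs to $H^1(\Om,\R^3)\subset L^6(\Om,\R^3)$. Since $\dim\tcV<\infty$ and $|\Om_\eps|\to0$, we have $|\curlop z|_{6,\Om_\eps}=o(1)\|z\|$ uniformly in $z$. Moreover $|\curlop\eta|_{6/5}\le C\eps$ by \eqref{eq:unif}. As $\|\tv\|^2=\int\langle\curlop\eta,\curlop\tv\rangle\,dx$, we obtain
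\[
\|\tv\|=o(\eps).
\]

Next we estimate
\[
\delta:=\sup\Big\{\int_\Om\langle k,z\rangle\,dx:z\in\tcV,\ \|z\|\le1\Big\}.
\]
In $B_{2R}$ consider the potential given by Poincar\'e's formula,
\[
z^\sharp(y)=\int_0^1t\,(\curlop\widehat z)(ty)\times y\,dt .
\]
Minkowski's inequality and \eqref{eq:pull} give
\[
\big|\,|y|^{-1}z^\sharp\big|_{6,B_{2R}}\le|\curlop\widehat z|_{6,B_{2R}}\le C\eps\,|\curlop z|_{6,\Om_\eps}.
\]
The identity $\curlop z^\sharp=\curlop\widehat z$ is classical for smooth fields and extends to our case by mollification. Since $K$ is a cone, $z^\sharp$ vanishes outside $K$. Lemma \ref{lem:cut} b), applied to $\widehat z-z^\sharp$, therefore shows that
\begin{equation}\label{eq:kz}
\int_\Om\langle k,z\rangle\,dx=\int_{B_{2R}}\langle j_R,z^\sharp\rangle\,dy .
\end{equation}
By \eqref{eq:unif} we conclude that $\delta=o(\eps)$. Together with \eqref{eq:k} and $Q(v^+)=Q(v)-Q(\tv)$, these estimates yield
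\begin{equation}\label{eq:vplus}
Q(v^+)\le m+\Delta_1+2\beta\la\eps^2+o(\eps^2),\qquad\int_\Om\langle k,v^+\rangle\,dx=m+o(\eps^2).
\end{equation}

{\em Step 4. The point on the Nehari-Pankov manifold.} By \eqref{eq:vplus}, $v^+\ne0$ for small $\eps$. By (N1) there is $E=tv^++z+w\in\cN_\la$ with $t>0$, $z\in\tcV$ and $w\in\cW$. Since $\la\le0$,
\begin{equation}\label{eq:JE}
0<c_\la\le J_\la(E)\le\frac{t^2}2Q(v^+)+\frac12Q(z)-\frac16|E|_6^6 .
\end{equation}
Let $a=|k|_{6/5}^{-1}\int_\Om\langle k,v^+\rangle\,dx$, so that $a\to m^{1/6}$. When we pair $E$ with $k$, the component $w$ drops out by \eqref{eq:k}. We obtain
\begin{equation}\label{eq:ta}
ta\le|E|_{6,\Om_\eps}+C\delta\|z\| .
\end{equation}
By $L^2$-orthogonality, $\|z\|\le C|z|_2\le C|E|_2\le C|E|_6$. Hence $t\le C|E|_6$, while $|E|_6^6\le Ct^2$ by \eqref{eq:JE}. So $t$, $|E|_6$ and $\|z\|$ stay bounded as $\eps\to0$, and \eqref{eq:ta} implies $t^6a^6\le|E|_{6,\Om_\eps}^6+C\delta\|z\|$. We insert this in \eqref{eq:JE} and maximise over $t$:
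\[
c_\la\le\frac13Q(v^+)^{3/2}a^{-3}+\cR,\qquad\cR:=\frac12Q(z)+C\delta\|z\|-\frac16|E|^6_{6,\Om\setminus\Om_\eps}.
\]
By \eqref{eq:vplus}, the first term is at most $\frac13m^{-3}(m+\Delta_1+2\beta\la\eps^2)^{3/2}(m+\Delta_2)^{5/2}+o(\eps^2)$. Expanding it and using \eqref{eq:Delta}, we arrive at
\begin{equation}\label{eq:almost}
c_\la\le\frac m3+\int_KT(\eps P_1+\eps^2P_2)\,dy+\big(C_0|h|^2+\beta\la\big)\eps^2+o(\eps^2)+\cR ,
\end{equation}
where $C_0$ depends only on the pair.

{\em Step 5. The remainder.} We always have $\cR\le C\delta=o(\eps)$. If $\la$ is nonresonant, then $Q(z)\le-c\|z\|^2$ with some $c>0$, so $\cR\le C\delta^2=o(\eps^2)$.

Let $\Om$ be a box and $\la\le0$ arbitrary. The eigenfields of a box are linear combinations of fields of the form
\[
\begin{pmatrix}a_1\cos\kappa_1x_1\,\sin\kappa_2x_2\,\sin\kappa_3x_3\\a_2\sin\kappa_1x_1\,\cos\kappa_2x_2\,\sin\kappa_3x_3\\a_3\sin\kappa_1x_1\,\sin\kappa_2x_2\,\cos\kappa_3x_3\end{pmatrix},\qquad\kappa_i\in\frac\pi{L_i}\mathbb Z .
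\]
They are smooth and their curls vanish at the vertex $0$. Thus $|\curlop z|\le Cd\|z\|$ in $\Om_\eps$ for $z\in\tcV$, and $|z^\sharp(y)|\le Cd\,\eps^{3/2}|y|\,\|z\|$. By \eqref{eq:kz} and \eqref{eq:unif}, $\delta\le Cd\,\eps^{3/2}=C\eps^{17/10}$. Put $\theta=|E|_{6,\Om\setminus\Om_\eps}$. Then
\[
\|z\|^2\le C|z|_2^2=C\int_\Om\langle E,z\rangle\,dx\le C\|z\|\big(\theta+|\Om_\eps|^{5/6}\big),
\]
so $\|z\|\le C(\theta+\eps^{1/2})$. By Young's inequality,
\[
\cR\le C\delta\theta-\frac16\theta^6+C\delta\eps^{1/2}\le C\delta^{6/5}+C\delta\eps^{1/2}\le C\eps^{51/25}=o(\eps^2).
\]

{\em Step 6. Averaging.} If $\Phi$ is a translation, the proof is complete. In the curved case we keep the pair fixed and rotate the coordinates in the tangent plane at $x_0$ by $0$, $\pi/2$, $\pi$ and $3\pi/2$. This gives four inequalities \eqref{eq:almost}, and we take their mean. The mean of the four cubics $f_3$ is zero, and the mean of the four matrices $h$ is $H\,{\rm Id}$. So the mean of $P_2$ vanishes, and the mean of $P_1$ is $-Hy_3\,{\rm Id}$ plus an antisymmetric matrix. Finally, $T$ vanishes on antisymmetric matrices and $T({\rm Id})=\frac12(|j|^{6/5}-|b|^2)$. The mean of the integrals in \eqref{eq:almost} is therefore $-\frac12H\Theta\eps$.
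\end{proof}

\subsection{Proofs of Theorems \ref{th:poly} and \ref{th:smooth}}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Suppose that there is no ground state. Lemma \ref{lem:PS} gives a nontrivial solution in a tangent cone, and hence an admissible pair of mass $m\le3c_\la$. By Proposition \ref{prop:level} b),
\[
c_\la\le\frac m3+\beta\la\eps^2+o(\eps^2)<\frac m3
\]
for small $\eps$, because $\la<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
If \eqref{eq:K} has a least energy nontrivial solution in $\R^3_+$, fix one, together with an associated admissible pair. Let $m_*$, $\Theta_*$, $\beta$ and $C_0$ be the quantities of this pair, and put $\Lambda=C_0/\beta$. If there is no such solution, put $\Lambda=0$. In both cases $\Lambda$ is independent of $\Om$ and $\la$.

Let $\la<-\Lambda|h(x_0)|^2$ be nonresonant and suppose that there is no ground state. Let $U$ and $K$ be given by Lemma \ref{lem:PS}. The case $K=\R^3$ is excluded as in the previous proof, by using an interior point of $\Om$. So we may take $K=\R^3_+$. By Proposition \ref{prop:level} a), every nontrivial solution $U'$ in $\R^3_+$ satisfies $|U'|_6^6\ge3c_\la\ge|U|_6^6$. Thus $U$ has least energy, and $c_\la=m_*/3$.

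If $\Theta_*>0$, we apply Proposition \ref{prop:level} a) at a point of $\pa\Om$ farthest from the origin. There $H>0$, so $c_\la<m_*/3$. If $\Theta_*\le0$, then $H(x_0)\Theta_*\ge0$ and $C_0|h(x_0)|^2+\beta\la<0$. Hence Proposition \ref{prop:level} b) at $x_0$ again gives $c_\la<m_*/3$. Both cases are contradictory.
\end{proof}

\begin{Rem}\label{rem:cube}
On the wedge $K=\{x_1,x_2>0\}$ take $A=(1+|x|^2)^{-3/2}(-x_2,x_1,0)$ and $j=|A|^4A$. The field $A$ is normal to both faces, (P2) is clear, and (P1) follows by integrating in the angular variable. One computes $|\curlop A|_2^2=15\pi^2/128$ and $|A|_6^6=\pi^2/4096$. For the unit cube, \eqref{eq:mass} and Proposition \ref{prop:level} a) thus give
\[
\overline S_{\rm curl}(\Om)=(3c_0)^{2/3}\le\tfrac{15}8\pi^{4/3}<\pi^2 .
\]
The eigenvalues of the unit cube are integer multiples of $\pi^2$. So \eqref{eq:MS} leaves out an interval of length greater than $1$ in every spectral gap. Theorem \ref{th:poly} covers all these intervals.
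\end{Rem}

\section{Cylindrically symmetric fields}\label{sec:sym}

The group $G=\mathcal O(2)\times1$, reflections included, acts on vector fields by $(g*E)(x)=gE(g^{-1}x)$. The fixed fields are exactly those of the form \eqref{eq:pol}, and we call them {\em poloidal}. In $\R^3$ this class has been studied in \cite{MS2,MedH}. We have $\curlop(g*E)=(\det g)\,g*(\curlop E)$. Hence the curl of a poloidal field is {\em azimuthal}, that is, of the form $u(r,x_3)\,r^{-1}(-x_2,x_1,0)$. Integration in the angular variable shows that every locally integrable azimuthal field is divergence free. Such a field therefore stays divergence free when it is cut along a horizontal plane. This will determine the sign of $\Theta$.

\begin{proof}[Proof of Theorem \ref{th:ball}]
The action of $G$ on $X$ is isometric and preserves $J_\la$, $\cV^+$, $\tcV$ and $\cW$. So the hypotheses of the critical point theory in \cite[Section 3]{Med} pass to the subspace of poloidal fields, and (N1), (N2) hold there with a level $c_\la^{pol}>0$. By averaging test fields over $G$, we see that the Palais-Smale sequence $(E_n)$ in (N2) satisfies $J_\la'(E_n)\to0$ in $X^*$. Suppose that $c_\la^{pol}$ is not attained by a poloidal solution.

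The proof of Lemma \ref{lem:PS} applies to $(E_n)$ and gives $s_n\to0$. The distance from $x_n$ to the axis is $O(s_n)$. Otherwise arbitrarily many disjoint rotated copies of a ball $x_n+s_nB_R$ would each carry a fixed positive part of $|E_n|_6^6$. So we may take $x_n$ on the axis, and then the limit field and the limit domain are $G$-invariant. After a translation and possibly a reflection in $x_3$, we obtain a nontrivial poloidal solution $U$ of \eqref{eq:K} in $K=\R^3$ or $K=\R^3_+$ with
\begin{equation}\label{eq:polm}
m:=|U|_6^6\le3c_\la^{pol}.
\end{equation}

At $x_0$ the tangent plane is horizontal and the function $f$ is radial. Hence the map $\Phi$ in the proof of Proposition \ref{prop:level} commutes with $G$. If $A$ is poloidal and the cut-off in Lemma \ref{lem:cut} is radial, then $\eta$ is poloidal. That proof therefore gives
\begin{equation}\label{eq:pollevel}
c_\la^{pol}\le\frac{m'}3-\frac12H(x_0)\Theta'\eps+o(\eps)
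\end{equation}
for each admissible pair on $\R^3_+$ with $A$ poloidal, where $m'$ is its mass and $\Theta'$ is given by \eqref{eq:Theta}. Note also that for an azimuthal $b$ on $\R^3_+$ the potential in Lemma \ref{lem:pot} may be taken poloidal. Indeed, averaging over $G$ preserves its curl and the weighted bounds.

Let $b=\curlop U$ and $j=|U|^4U$. For $t$ such that $K_t:=\{x_3>t\}\subset K$ put
\[
e(t)=\int_{K_t}|b|^2\,dx,\qquad m(t)=\int_{K_t}|U|^6\,dx .
\]
We claim that
\begin{equation}\label{eq:em}
e(t)\le m(t)^{5/3}m^{-2/3}.
\end{equation}
We may assume that $e(t)>0$. The field $b1_{K_t}$ is azimuthal, hence divergence free in $\R^3$. By Lemma \ref{lem:pot} it has a poloidal potential $A_t\in X(K_t)\subset X(K)$. Equation \eqref{eq:K} shows that $\int\langle A_t,j\rangle\,dx=e(t)$ and that $j1_{K_t}$ annihilates $\cW(K_t)$. After a translation, the pair $(A_t,j1_{K_t})$ satisfies (P2) by Theorem \ref{th:decay} and Lemma \ref{lem:pot}. By \eqref{eq:mass}, its normalisation has the mass $m'=m(t)^{5/2}e(t)^{-3/2}$. Now \eqref{eq:polm} and \eqref{eq:pollevel} give $m\le m'$, which is \eqref{eq:em}.

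If $K=\R^3$, choose $t$ with $m(t)=m/2$. Apply \eqref{eq:em} to $U$ and to its mirror image in the plane $\{x_3=t\}$. Adding the two inequalities gives $m=|b|_2^2\le2^{-2/3}m$, which is false. So $K=\R^3_+$. By Fubini's theorem and \eqref{eq:em}, the pair associated with $U$ satisfies
\[
\Theta=\int_0^\infty\big(m(t)-e(t)\big)\,dt\ge\int_0^\infty m(t)\Big(1-\Big(\frac{m(t)}m\Big)^{2/3}\Big)\,dt>0,
\]
because $m(t)$ decreases continuously from $m$ to $0$. Since $H(x_0)>0$, \eqref{eq:pollevel} yields $c_\la^{pol}<m/3$. This contradicts \eqref{eq:polm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Let $U_0=u(r,x_3)\,r^{-1}(-x_2,x_1,0)$ be the given solution and let $m_0=|U_0|_6^6$. Suppose that $U$ solves \eqref{eq:K} in a half-space $K$, and let $\sigma$ be the reflection in $\pa K$. For $\zeta\in\cC_0^\infty(\R^3,\R^3)$ the field $\zeta-\sigma*\zeta$ has zero tangential trace on $\pa K$, so its restriction lies in $X(K)$. It follows that $U-\sigma*U$ solves \eqref{eq:R3}. Hence every nontrivial solution in a half-space or in $\R^3$ has $|U|_6^6\ge m_0/2$. By Lemma \ref{lem:PS}, it suffices to show that $c_\la<m_0/6$.

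Since $U_0$ is divergence free, $U_0\in\cD^{1,2}(\R^3,\R^3)$. In particular $\int u^2r^{-2}\,dx<\infty$. The tangential trace of $U_0$ on $\{x_2=0\}$ vanishes, so its restriction to $\{x_2>0\}$ solves \eqref{eq:K} and has the mass $m_0/2$. Let $b=\curlop U_0$, so that $b_3=\pa_ru+u/r$. Testing \eqref{eq:R3} with $\min\{r,L\}\,U_0$ and integrating by parts in $r$, we get
\[
\int_{\R^3}\min\{r,L\}\big(|U_0|^6-|b|^2\big)\,dx=2\pi\int_\R\int_0^L\big(ru\,\pa_ru+u^2\big)\,dr\,dx_3\ge\pi\int_\R\int_0^Lu^2\,dr\,dx_3 .
\]
Theorem \ref{th:decay} allows us to let $L\to\infty$. For the half-space $\{x_2>0\}$ this gives
\[
\Theta=\int_{\{x_2>0\}}x_2\big(|U_0|^6-|b|^2\big)\,dx=\frac1\pi\int_{\R^3}r\big(|U_0|^6-|b|^2\big)\,dx>0 .
\]
Proposition \ref{prop:level} a), applied at a boundary point with $H>0$, now yields $c_\la<m_0/6$.
\end{proof}

\end{document}
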